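\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}_{\Phi,X}}

\begin{document}

\title{Kriging Prediction with Oversmoothed Mat\'ern Correlations:
An Elementary Proof of the Uniform Error Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Tuo and Wang on the
uniform error of kriging when the imposed correlation function is smoother than
the true one. The theorem is obtained in full, for every dimension, all real
smoothness parameters and any mesh ratio, with the original logarithmic factor
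and Gaussian tail. The proof treats the kriging weights as an orthogonal
projection and decomposes both correlation functions into scales by means of one
bump function. Below the separation radius the bumps do not overlap, and this
fact controls the misspecification. What remains is Taylor's formula and a union
bound. The same decomposition gives the matching lower bounds.
\end{abstract}

\textit{keywords}: Gaussian Process Interpolation, Misspecified Smoothness,
Scattered Data Approximation, Mesh Ratio

\section{Introduction}

Kriging reconstructs a function from scattered observations by modeling it as a
Gaussian process. The user has to supply a correlation function, and the
smoothness $\nu$ of this function seldom equals the smoothness $\nu_0$ of the
process behind the data. The harder case to analyze is $\nu>\nu_0$, where the
true spectral density is not bounded by any multiple of the imposed one.

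\citet{TW} treated this case for Mat\'ern-type correlations. Their main theorem
bounds the uniform prediction error by a multiple of
$h^{\nu_0}\rho^{\nu-\nu_0}\log^{1/2}(1/h)$, with a Gaussian tail, where $h$ is
the fill distance and $\rho$ is the mesh ratio of the design. The purpose of this
article is to prove that theorem by elementary means.

Sections \ref{sec:summary} and \ref{sec:related} outline the argument and its
relation to earlier work. Section \ref{sec:formulation} fixes the setting, and
Section \ref{sec:main} states the theorems. Section \ref{sec:tool} describes the
one inequality through which misspecification is handled. The proofs are
collected in Section \ref{sec:proofs}.

\subsection{Summary of the results}\label{sec:summary}

Theorem \ref{th:main} is the uniform error bound. Its proof consists of two
lemmas and a union bound. Table \ref{tab} compares it with the original proof.
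Nothing in the right column is quoted from the literature: beyond calculus and
linear algebra, we use only Plancherel's identity and the normal tail bound.

\begin{table}[h]
\centering
\begin{tabular}{|p{2.9cm}|p{6.2cm}|p{5.7cm}|}
\hline
Task & \citet{TW} & This article\\
\hline
Misspecification & Band-limited interpolation theorem; identification of two
reproducing kernel Hilbert spaces with Sobolev spaces & Disjoint supports of bump
functions (Lemma \ref{lem:compare})\\
\hline
Error at a point & Escape theorem, based on Sobolev error estimates for
interpolation; duality & Inequality \eqref{eq:key} and Taylor's formula (Lemma
\ref{lem:local})\\
\hline
Increments of the error & Band-limited interpolation again; Sobolev--H\"older
embedding & Inequality \eqref{eq:key} with $\lambda=0$\\
\hline
Supremum & Entropy integral; Borell--TIS inequality & A union bound over dyadic
nets\\
\hline
\end{tabular}
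\caption{Ingredients of the two proofs of the uniform error bound.}\label{tab}
\end{table}

The other bounds of \citet{TW}, namely the $L_p$ upper bounds and the lower
bounds, follow with little extra work and are recorded in Theorem \ref{th:rest}.
They play no part in the proof of Theorem \ref{th:main}.

\subsection{Comparison with related work}\label{sec:related}

The statements proved here are known. The contribution is the route to them, and
we now indicate where each of its ideas comes from.

\subsubsection{Scattered data approximation}

The established way to handle an oversmoothed kernel is to replace a rough
function by a smooth one with the same values on the design. \citet{BL} did this
by mollification for surface splines, and \citet{NWW} did it with band-limited
functions for kernels of Sobolev type. The resulting ``escape theorem'' underlies
the analyses of \citet{TW} and \citet{WBG}. We work with the kriging weights
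instead, so no function has to be smoothed, extended or interpolated.

Lemma \ref{lem:local} is classical. Bounding the kriging variance by inserting
local polynomial weights into a Fourier integral is the method of \citet{WS}, and
such weights exist under a cone condition by \citet[Theorem 3.14]{Wen}. We include
a short proof of what we need.

\subsubsection{Stability of kernel matrices}

The closest earlier result is that of \citet[Section 4.2]{WI}, who proved the
inequality in our Lemma \ref{lem:compare} in their study of the spectra of kernel
matrices. Their proof combines a multivariate Ingham inequality, the frequency
localization estimate of \citet[Lemma 3.3]{NWW}, H\"older's inequality and a bound
for the smallest eigenvalue. The proof given here needs none of these. To our
knowledge, this proof, and the use of the inequality to obtain the theorem of Tuo
and Wang, have not appeared before.

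\subsubsection{Gaussian processes}

Writing a covariance as an integral over scales of compactly supported positive
definite kernels is a standard device in mathematical physics; see \citet{HS},
\citet{BGM} and \citet[Section 3.2]{BBS}. We borrow it in an especially simple
form, since we need it only up to constants. The passage to the supremum is the
chaining argument of Kolmogorov and \citet{Dud}. The plan of feeding it a variance
bound and a crude increment bound is that of \citet{WTW} and \citet{TW}. Lower
bounds by disjoint bump functions are standard in average-case analysis
\citep{Rit}.

\section{Problem formulation}\label{sec:formulation}

\subsection{Background}

Let $Z$ be a centered stationary Gaussian process on $\RR^d$ with covariance
$\sigma^2\Psi(x-y)$, and let $\Phi$ be the imposed correlation function. We assume
$\Psi(0)=\Phi(0)=1$ and
\[
\Psi(x)=\int_{\RR^d}e^{i\omega^Tx}f_\Psi(\omega)\,d\omega,\qquad
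\Phi(x)=\int_{\RR^d}e^{i\omega^Tx}f_\Phi(\omega)\,d\omega .
\]
The process is observed on a design $X=\{x_1,\dots,x_n\}\subset\Omega$ of $n\ge2$
distinct points. The kriging predictor based on $\Phi$ is
\[
\cI Z(x)=r_\Phi(x)^TK_\Phi^{-1}\big(Z(x_1),\dots,Z(x_n)\big)^T,
\]
where $r_\Phi(x)=(\Phi(x-x_j))_j$ and $K_\Phi=(\Phi(x_j-x_k))_{jk}$. We denote the
prediction error by
\[
G(x)=Z(x)-\cI Z(x).
\]
As usual, $Z$ is taken with continuous sample paths. Such a version exists under
the conditions below, by Lemma \ref{lem:local}(a) and Kolmogorov's criterion.

\subsection{Notation and conditions}

The letters $C$ and $c$ stand for positive constants that depend only on
$\Omega$, $\Phi$ and $\Psi$ (and on $p$ in statements about $L_p$). Their values
may change between occurrences. We write $a\asymp b$ if $cb\le a\le Cb$.

\begin{condition}\label{c:cone}
The set $\Omega\subset\RR^d$ is compact and satisfies an interior cone condition.
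That is, there are $\alpha\in(0,\pi/2)$ and $R>0$ such that each $x\in\Omega$ has
a unit vector $\xi(x)$ with $x+\Gamma(\xi(x))\subset\Omega$, where
$\Gamma(\xi)=\{z:\|z\|\le R,\ z^T\xi\ge\|z\|\cos\alpha\}$.
\end{condition}

\begin{condition}\label{c:spec}
There are $\nu_0,\nu>0$ such that, for all $\omega\in\RR^d$,
\[
f_\Psi(\omega)\asymp(1+\|\omega\|^2)^{-\nu_0-d/2},\qquad
f_\Phi(\omega)\asymp(1+\|\omega\|^2)^{-\nu-d/2}.
\]
\end{condition}

These are the conditions of \citet{TW}, less their requirement of a Lipschitz
boundary. The fill distance, separation radius and mesh ratio are
\[
h=\sup_{x\in\Omega}\min_j\|x-x_j\|,\qquad
q=\tfrac12\min_{j\ne k}\|x_j-x_k\|,\qquad \rho=h/q .
\]
Like \citet{TW}, we consider designs with $q\le h\le1$. This includes every design
with $h\le h_0:=\min(R/2,1)$.\footnote{If $h<r<\min(q,R)$, then
$x_1+r\xi(x_1)$ is a point of $\Omega$ at distance at least $r>h$ from $X$, which
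is impossible. So $h<R$ forces $q\le h$.} Put
\[
\kappa=q^{-\max(\nu-\nu_0,\,0)},\qquad
s=\kappa h^\nu=
\begin{cases}
h^{\nu_0}\rho^{\nu-\nu_0}&\text{if }\nu>\nu_0,\\
h^\nu&\text{if }\nu\le\nu_0.
\end{cases}
\]
In both cases $\kappa\ge1$ and $h^{\nu_0}\le s$.

\section{Main results}\label{sec:main}

\subsection{The uniform upper bound}

\begin{theorem}\label{th:main}
Under Conditions \ref{c:cone} and \ref{c:spec}, there are constants $C_1,C_2>0$,
depending only on $\Omega$, $\Phi$ and $\Psi$, with the following property. For
every design with $q\le h\le1$ and every $t>0$,
\[
\sup_{x\in\Omega}|Z(x)-\cI Z(x)|\le C_2\,\sigma s\log^{1/2}(3/h)+t
\]
with probability at least $1-\exp\{-t^2/(C_1\sigma^2s^2)\}$.
\end{theorem}

For $\nu>\nu_0$ we have $s=h^{\nu_0}\rho^{\nu-\nu_0}$, and this is the main
theorem of \citet{TW}, Theorem 3.2 in the arXiv numbering. For $\nu\le\nu_0$ it
is their Theorem 3.1, which is due to \citet{WTW}.

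\subsection{$L_p$ bounds and lower bounds}

The next theorem contains Theorems 3.3--3.6 of \citet{TW}.

\begin{theorem}\label{th:rest}
Assume Conditions \ref{c:cone} and \ref{c:spec}, and let $1\le p<\infty$. For
every design with $q\le h\le1$ and every $t>0$, each of the inequalities
\begin{align*}
\|G\|_{L_p(\Omega)}&\le C\sigma s+t,\\
\|G\|_{L_p(\Omega)}&\ge c\,\sigma n^{-\nu_0/d}-t,\\
\sup_{x\in\Omega}|G(x)|&\ge c\,\sigma n^{-\nu_0/d}\sqrt{\log n}-t
\end{align*}
holds with probability at least $1-\exp\{-t^2/(C\sigma^2s^2)\}$.
\end{theorem}

\section{Discussion of the main tool}\label{sec:tool}

Let $\cM$ be the space of finite real combinations
$\mu=\sum_j\beta_j\delta_{y_j}$ of point masses on $\RR^d$, and let $\cM_X$ be the
span of $\delta_{x_1},\dots,\delta_{x_n}$. Write
$\mu(g)=\sum_j\beta_jg(y_j)$ and $\hat\mu(\omega)=\sum_j\beta_je^{i\omega^Ty_j}$.
The kernel $\Phi$ defines an inner product on $\cM$ by
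$\langle\delta_x,\delta_y\rangle_\Phi=\Phi(x-y)$, with norm
\begin{equation}\label{eq:norm}
\|\mu\|_\Phi^2=\int_{\RR^d}|\hat\mu(\omega)|^2f_\Phi(\omega)\,d\omega .
\end{equation}
Define $\|\mu\|_\Psi$ in the same way, so that
$\operatorname{Var}\mu(Z)=\sigma^2\|\mu\|_\Psi^2$.

Let $\Pi:\cM\to\cM_X$ be the $\Phi$-orthogonal projection. The normal equations
show that $\Pi\delta_x$ has coefficient vector $K_\Phi^{-1}r_\Phi(x)$. Therefore
\begin{equation}\label{eq:G}
G(x)=(\delta_x-\Pi\delta_x)(Z).
\end{equation}
Thus the predictor is a projection in one norm, while its error is measured in
another. When $\nu>\nu_0$, the second norm is not controlled by the first on all
of $\cM$. On $\cM_X$ it is, at the price of the factor $\kappa$.

\begin{lemma}\label{lem:compare}
For every $\lambda\in\cM_X$, we have
$\|\lambda\|_\Psi\le C\kappa\|\lambda\|_\Phi$.
\end{lemma}

The proof is in Section \ref{sec:scales}. For $\mu\in\cM$ and $\lambda\in\cM_X$
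we have $\mu-\Pi\mu=(\mu-\lambda)-\Pi(\mu-\lambda)$. The last term lies in
$\cM_X$, and $\Pi$ does not increase the $\Phi$-norm. Lemma \ref{lem:compare}
therefore gives
\begin{equation}\label{eq:key}
\|\mu-\Pi\mu\|_\Psi\le\|\mu-\lambda\|_\Psi+C\kappa\,\|\mu-\lambda\|_\Phi
\qquad(\mu\in\cM,\ \lambda\in\cM_X).
\end{equation}
To bound the error of kriging, it now suffices to exhibit any set of weights
$\lambda$ that is accurate in both norms. Local polynomial weights will do.

\begin{remark}
The escape estimate from which \citet[Lemma 4.1]{TW} start is a by-product here.
Fourier inversion and the Cauchy--Schwarz inequality give
$|\mu(g)|\le C\|\mu\|_\Psi\|g\|_{W_2^{\nu_0+d/2}(\RR^d)}$. Taking
$\mu=\delta_x-\Pi\delta_x$ and using \eqref{eq:var} below, we get
$\sup_\Omega|g-\cI g|\le Cs\|g\|_{W_2^{\nu_0+d/2}(\RR^d)}$.
\end{remark}

\section{Concluding remarks}

The proof separates the two roles of the design. The separation radius enters
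through Lemma \ref{lem:compare}, which uses nothing about the shape of $\Omega$.
The fill distance enters through Lemma \ref{lem:local}, which uses nothing about
separation. Their product is the rate $q^{\nu_0-\nu}h^\nu$. The proof of Theorem
\ref{th:main} also uses only the upper bound on $f_\Psi$ in Condition
\ref{c:spec}. Hence that theorem holds for every stationary Gaussian process whose
spectral density is at most a multiple of $(1+\|\omega\|^2)^{-\nu_0-d/2}$.

\section{Proofs}\label{sec:proofs}

Sections \ref{sec:scales}--\ref{sec:proofmain} prove Theorem \ref{th:main}, and
Section \ref{sec:proofrest} proves Theorem \ref{th:rest}. Dividing $Z$ by
$\sigma$, we may take $\sigma=1$.

\subsection{Decomposition into scales: proof of Lemma \ref{lem:compare}}
\label{sec:scales}

Fix a smooth radial function $\eta\ge0$, supported in the open unit ball, with
$\int\eta^2=1$. Let $\hat\eta$ be its Fourier transform. For
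$\mu=\sum_j\beta_j\delta_{y_j}$ and $r>0$, set
\[
A_\mu(r)=r^{-d}\int_{\RR^d}
\Big|\sum_j\beta_j\,\eta\Big(\frac{z-y_j}{r}\Big)\Big|^2dz
=\frac{r^d}{(2\pi)^d}\int_{\RR^d}|\hat\mu(\omega)|^2|\hat\eta(r\omega)|^2d\omega ,
\]
where the second equality is Plancherel's identity. For $a>0$ and a unit vector
$e$, let
\[
w_a(\omega)=\int_0^1r^{2a+d-1}|\hat\eta(r\omega)|^2dr
=\|\omega\|^{-2a-d}\int_0^{\|\omega\|}u^{2a+d-1}|\hat\eta(ue)|^2du .
\]
The first expression shows that $w_a$ is continuous and positive, because
$\hat\eta(0)>0$. The last integral tends to a finite positive limit as
$\|\omega\|\to\infty$, because $\hat\eta$ decays rapidly. Hence
$w_\nu\asymp f_\Phi$ and $w_{\nu_0}\asymp f_\Psi$. By \eqref{eq:norm} and
Tonelli's theorem,
\begin{equation}\label{eq:scales}
\|\mu\|_\Phi^2\asymp\int_0^1A_\mu(r)\,r^{2\nu-1}dr,\qquad
\|\mu\|_\Psi^2\asymp\int_0^1A_\mu(r)\,r^{2\nu_0-1}dr .
\end{equation}

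If $\nu\le\nu_0$, the lemma is immediate from \eqref{eq:scales}. Let $\nu>\nu_0$
and $\lambda=\sum_j\beta_j\delta_{x_j}$. For $r\le q$ the bumps centered at the
design points have disjoint supports, so $A_\lambda(r)=\sum_j\beta_j^2$ does not
depend on $r$. Consequently
\[
\int_0^qA_\lambda(r)\,r^{2\nu_0-1}dr
=\frac{\nu}{\nu_0}\,\kappa^2\int_0^qA_\lambda(r)\,r^{2\nu-1}dr .
\]
For $q\le r\le1$ we simply use $r^{2\nu_0-1}\le\kappa^2r^{2\nu-1}$. Adding the two
ranges and applying \eqref{eq:scales} gives
$\|\lambda\|_\Psi^2\le C\kappa^2\|\lambda\|_\Phi^2$. \qed

\subsection{Local weights}

\begin{lemma}\label{lem:local}
Let $\tau=\min(\nu,\nu_0,1/2)$.
\begin{itemize}
\item[(a)] For all $x,y\in\RR^d$, both $\|\delta_x-\delta_y\|_\Phi$ and
$\|\delta_x-\delta_y\|_\Psi$ are at most $C\|x-y\|^\tau$.
\item[(b)] For each $x\in\Omega$ there is $\lambda_x\in\cM_X$ with
$\|\delta_x-\lambda_x\|_\Phi\le Ch^\nu$ and
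$\|\delta_x-\lambda_x\|_\Psi\le Ch^{\nu_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\mu=\sum_j\beta_j\delta_{y_j}$ annihilates the polynomials of degree
less than $m$, that $\sum_j|\beta_j|\le C$, and that all $y_j$ lie within distance
$\ell$ of a point $x$. Taylor's formula for $y\mapsto e^{i\omega^T(y-x)}$ gives
$|\hat\mu(\omega)|\le C\min(1,\ell\|\omega\|)^m$. If $0<a<m$ and $a\le\nu$, then
$f_\Phi(\omega)\le C\|\omega\|^{-2a-d}$, and so
\begin{equation}\label{eq:taylor}
\|\mu\|_\Phi^2\le C\int_{\RR^d}\min(1,\ell\|\omega\|)^{2m}\,
\|\omega\|^{-2a-d}d\omega\le C\ell^{2a}.
\end{equation}
The same holds for $\|\mu\|_\Psi$ if $0<a<m$ and $a\le\nu_0$. Part (a) is the case
$m=1$, $a=\tau$.

For (b), fix an integer $m>\max(\nu,\nu_0)$. Let $v(z)\in\RR^N$ list the monomials
in $z$ of degree less than $m$, and fix a cone $\Gamma=\Gamma(e)$. No nonzero
polynomial vanishes on $\Gamma$, so there are $\zeta_1,\dots,\zeta_N\in\Gamma$ for
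which the vectors $v(\zeta_j)$ form a basis of $\RR^N$. Matrix inversion is
continuous, so there is a constant $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eq:basis}
\max_j\|z_j-\zeta_j\|\le\varepsilon\quad\Longrightarrow\quad
v(0)=\sum_j\beta_jv(z_j)\ \text{ for some $\beta$ with }\sum_j|\beta_j|\le C .
\end{equation}
If $h>\varepsilon$, then $\lambda_x=0$ will do. Otherwise let
$S(z)=x+(h/\varepsilon)Uz$, where $U$ is orthogonal and $Ue=\xi(x)$. Then
$S(\Gamma)\subset\Omega$, so there are $y_j\in X$ with $\|y_j-S(\zeta_j)\|\le h$.
Apply \eqref{eq:basis} to $z_j=S^{-1}(y_j)$ and put
$\lambda_x=\sum_j\beta_j\delta_{y_j}$. Since $S$ is affine and $S(0)=x$, the
measure $\delta_x-\lambda_x$ annihilates the polynomials of degree less than $m$.
Also $\|y_j-x\|\le(1+R/\varepsilon)h$. Now use \eqref{eq:taylor} with $a=\nu$ for
$\Phi$ and with $a=\nu_0$ for $\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proofmain}

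\textbf{Step 1.} Let $\operatorname{sd}$ denote standard deviation, and recall
\eqref{eq:G}. We apply \eqref{eq:key} and Lemma \ref{lem:local} twice, first with
$(\mu,\lambda)=(\delta_x,\lambda_x)$ and then with
$(\mu,\lambda)=(\delta_x-\delta_y,0)$. For $x,y\in\Omega$ this gives
\begin{align}
\operatorname{sd}G(x)=\|\delta_x-\Pi\delta_x\|_\Psi
&\le Ch^{\nu_0}+C\kappa h^\nu\le Cs,\label{eq:var}\\
\operatorname{sd}\big(G(x)-G(y)\big)&\le C\kappa\|x-y\|^\tau .\label{eq:inc}
\end{align}

\textbf{Step 2.} For $k\ge0$ let $r_k=2^{-k}h^{\nu/\tau}\le1$. Since $\Omega$ is
bounded, it has an $r_k$-net $D_k\subset\Omega$ with $|D_k|\le Cr_k^{-d}$. In
particular,
\begin{equation}\label{eq:count}
\log\big(2^{k+1}|D_k|\big)\le C(k+1)\log(3/h).
\end{equation}
For $k\ge1$ and $y\in D_k$, choose $y'\in D_{k-1}$ with $\|y-y'\|\le r_{k-1}$. Put
\[
M_0=\max_{y\in D_0}|G(y)|,\qquad M_k=\max_{y\in D_k}|G(y)-G(y')|\quad(k\ge1).
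\]
By telescoping, $|G|\le\sum_{k\ge0}M_k$ on $\bigcup_kD_k$, and by continuity the
same holds on all of $\Omega$.

We have $\kappa r_k^\tau=2^{-k\tau}s$. So by \eqref{eq:var} and \eqref{eq:inc},
each $M_k$ is the largest modulus of $|D_k|$ centered normal variables with
standard deviations at most $v_k=C2^{-k\tau}s$. A standard normal variable exceeds
$a\ge0$ in modulus with probability at most $e^{-a^2/2}$. Hence, for $u>0$,
\[
\PP\Big(M_k>v_k\sqrt{2\log(2^{k+1}|D_k|)+2u^2}\Big)\le2^{-k-1}e^{-u^2}.
\]
These probabilities add up to at most $e^{-u^2}$. By \eqref{eq:count}, with
probability at least $1-e^{-u^2}$ we therefore have
\[
\sup_\Omega|G|\le Cs\sum_{k\ge0}2^{-k\tau}\Big(\sqrt{(k+1)\log(3/h)}+u\Big)
\le C_2\,s\big(\log^{1/2}(3/h)+u\big).
\]
Taking $u=t/(C_2s)$ and $C_1=C_2^2$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{th:rest}}\label{sec:proofrest}

Here we use the Borell--TIS inequality \citep[Theorem 5.8]{BLM} in the following
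form. If $M$ is the supremum of countably many jointly Gaussian centered variables
with standard deviations at most $v$, and $\EE M<\infty$, then each of
$\PP(M-\EE M\ge t)$ and $\PP(\EE M-M\ge t)$ is at most $e^{-t^2/(2v^2)}$.

The quantity $\sup_\Omega|G|$ is the supremum of $\pm G(y)$ over a countable dense
set, and it has finite mean by Theorem \ref{th:main}. Likewise
$\|G\|_{L_p(\Omega)}$ is the supremum of $\int_\Omega gG$ over countably many $g$
in the unit ball of the dual space. By \eqref{eq:var}, we may take $v=Cs$ in both
cases. It remains to estimate the means. Jensen's inequality and \eqref{eq:var}
give
\[
\EE\|G\|_{L_p(\Omega)}\le\Big(\int_\Omega\EE|G(x)|^pdx\Big)^{1/p}\le Cs .
\]

For the lower bounds, choose $r_*=cn^{-1/d}\le1$ so small that $2n$ balls of
radius $2r_*$ have total volume at most $\operatorname{Vol}(\Omega)/2$. Let
$y_1,\dots,y_k\in\Omega$ be at distance at least $2r_*$ from one another and from
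$X$, and let $\mu=\sum_j\beta_j\delta_{y_j}$. For $r\le r_*$, the bump at each
$y_j$ meets no bump at another $y_l$ or at a design point. Therefore
$A_{\mu-\Pi\mu}(r)\ge\sum_j\beta_j^2$, and \eqref{eq:scales} yields
\begin{equation}\label{eq:lower}
\operatorname{Var}\sum_j\beta_jG(y_j)=\|\mu-\Pi\mu\|_\Psi^2
\ge\gamma^2\sum_j\beta_j^2,\qquad\gamma=cn^{-\nu_0/d}.
\end{equation}

With $k=1$, this shows that $\operatorname{sd}G(x)\ge\gamma$ on at least half of
$\Omega$ by volume. Thus
\[
\EE\|G\|_{L_p(\Omega)}\ge c\,\EE\|G\|_{L_1(\Omega)}\ge c\gamma .
\]
The choice of $r_*$ also lets us pick $k=n$ such points, one after another. By
\eqref{eq:lower}, the vector $(G(y_j))_j$ is distributed as $\gamma W+W'$, where
$W$ is standard normal in $\RR^n$ and $W'$ is centered and independent of $W$.
Jensen's inequality, applied conditionally on $W$, gives
\[
\EE\sup_\Omega|G|\ge\gamma\,\EE\max_jW_j\ge c\gamma\sqrt{\log n}.
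\]
The three bounds now follow from the Borell--TIS inequality. \qed

\begin{thebibliography}{99}

\bibitem[Bauerschmidt et~al.(2019)]{BBS}
R.~Bauerschmidt, D.~C. Brydges and G.~Slade.
\emph{Introduction to a Renormalisation Group Method}.
Lecture Notes in Mathematics 2242, Springer, 2019.

\bibitem[Boucheron et~al.(2013)]{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Brownlee and Light(2004)]{BL}
R.~Brownlee and W.~Light.
Approximation orders for interpolation by surface splines to rough functions.
\emph{IMA J. Numer. Anal.}, 24:179--192, 2004.

\bibitem[Brydges et~al.(2004)]{BGM}
D.~C. Brydges, G.~Guadagni and P.~K. Mitter.
Finite range decomposition of Gaussian processes.
\emph{J. Stat. Phys.}, 115:415--449, 2004.

\bibitem[Dudley(1967)]{Dud}
R.~M. Dudley.
The sizes of compact subsets of Hilbert space and continuity of Gaussian
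processes. \emph{J. Funct. Anal.}, 1:290--330, 1967.

\bibitem[Hainzl and Seiringer(2002)]{HS}
C.~Hainzl and R.~Seiringer.
General decomposition of radial functions on $\RR^n$ and applications to $N$-body
quantum systems. \emph{Lett. Math. Phys.}, 61:75--84, 2002.

\bibitem[Narcowich et~al.(2006)]{NWW}
F.~J. Narcowich, J.~D. Ward and H.~Wendland.
Sobolev error estimates and a Bernstein inequality for scattered data
interpolation via radial basis functions.
\emph{Constr. Approx.}, 24:175--186, 2006.

\bibitem[Ritter(2000)]{Rit}
K.~Ritter. \emph{Average-Case Analysis of Numerical Problems}.
Lecture Notes in Mathematics 1733, Springer, 2000.

\bibitem[Tuo and Wang(2020)]{TW}
R.~Tuo and W.~Wang.
Kriging prediction with isotropic Mat\'ern correlations: robustness and
experimental designs. \emph{J. Mach. Learn. Res.}, 21, 2020. arXiv:1911.05570.

\bibitem[Wang et~al.(2020)]{WTW}
W.~Wang, R.~Tuo and C.~F.~J. Wu.
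On prediction properties of kriging: uniform error bounds and robustness.
\emph{J. Amer. Statist. Assoc.}, 115:920--930, 2020.

\bibitem[Wendland(2005)]{Wen}
H.~Wendland. \emph{Scattered Data Approximation}.
Cambridge University Press, 2005.

\bibitem[Wenzel and Iske(2024)]{WI}
T.~Wenzel and A.~Iske.
Spectral alignment of kernel matrices and applications. arXiv:2409.04263, 2024.

\bibitem[Wu and Schaback(1993)]{WS}
Z.~Wu and R.~Schaback.
Local error estimates for radial basis function interpolation of scattered data.
\emph{IMA J. Numer. Anal.}, 13:13--27, 1993.

\bibitem[Wynne et~al.(2021)]{WBG}
G.~Wynne, F.-X. Briol and M.~Girolami.
Convergence guarantees for Gaussian process means with misspecified likelihoods
and smoothness. \emph{J. Mach. Learn. Res.}, 22, 2021. arXiv:2001.10818.

\end{thebibliography}

\end{document}
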